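\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of the scaling limit for a class of RDE's]{A Short Proof of the Scaling Limit for a Class of Recursive Distributional Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} This paper gives a short, self-contained proof of Morfe's PDE scaling limits \cite{morfe} for a class of recursive distributional equations (RDE's) containing the logarithm of the resistance of the series-parallel graph.  The diffusive and subdiffusive regimes are handled together, with near-critical bias and arbitrary initial data.  One step of the RDE is written as a quadratic form on Stieltjes measures, and the limit is shown to be continuous and unique by a scaling argument.  No theorem from PDE theory is assumed.  The $\text{Beta}(2,2)$ limit law is also derived directly, without viscosity solutions. \end{abstract}

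\maketitle

\section{Introduction}

\subsection{Resistance of the Series-Parallel Graph}  The random graph of Hambly and Jordan \cite{hambly_jordan} is grown from a single unit resistor.  In each generation, every edge independently splits into two, which are wired in series with probability $p$ and in parallel otherwise.  Let $R^{(n)}$ be the resistance between the two original endpoints after $n$ generations.  For $p = 1/2$,
	\begin{equation} \label{E: resistance}
		\frac{\log R^{(N)}}{(72 \zeta(3) N)^{1/3}} + \frac{1}{2} \overset{d}{\to} \text{Beta}(2,2).
	\end{equation}
A limit of this form was predicted in \cite{hipster}.  It was proved by Morfe \cite{morfe} and, independently, by Chen, Duquesne, and Shi \cite{cds}.

In \cite{morfe}, \eqref{E: resistance} is a consequence of a more general theorem, which describes the whole evolution of the law by a PDE.  The purpose of the present paper is to prove that theorem, in its full generality, by a much shorter and elementary argument.

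\subsection{General Setting}  The following class of RDE's was introduced in \cite{morfe}, extending a proposal of Gurel-Gurevich.  Let $f_{+}, f_{-} : [0,+\infty) \to [0,+\infty)$ be random continuous functions such that, almost surely,
	\begin{equation} \label{E: class}
		u \mapsto f_{\pm}(u) \text{ is nonincreasing and } u \mapsto u + f_{\pm}(u) \text{ is nondecreasing.}
	\end{equation}
Expectation over $(f_{+},f_{-})$ is denoted by $\mathbf{E}$.  With $\Theta$ an independent Bernoulli variable of mean $p$, set
	\begin{equation*}
		\Phi(x,y) = \begin{cases} \max\{x,y\} + f_{+}(|x-y|), & \text{if } \Theta = 1, \\ \min\{x,y\} - f_{-}(|x-y|), & \text{if } \Theta = 0. \end{cases}
	\end{equation*}
The RDE is
	\begin{equation} \label{E: RDE}
		X^{(n+1)} \overset{d}{=} \Phi(X^{(n)}_{1},X^{(n)}_{2}),
	\end{equation}
where $\Phi$ and the two copies $X^{(n)}_{1}, X^{(n)}_{2}$ of $X^{(n)}$ are independent.  The values $\pm\infty$ are allowed; the term $f_{\pm}$ is dropped when an argument of $\Phi$ is infinite.

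Put $g_{\pm}(s) = \sup\{ u \geq 0 \mid u + f_{\pm}(u) \leq s\}$, with $\sup \emptyset = 0$, and $h_{\pm}(s) = s - g_{\pm}(s) \in [0,s]$.  Two integrability conditions will appear:
	\begin{gather}
		\int_{0}^{\infty} \mathbf{E}[h_{+}(s) + h_{-}(s)] \, ds < +\infty, \label{E: decay one} \\
		\int_{0}^{\infty} (1+s) \, \mathbf{E}[h_{+}(s) + h_{-}(s)] \, ds < +\infty. \label{E: decay two}
	\end{gather}
Under \eqref{E: decay one} and \eqref{E: decay two}, respectively, define
	\begin{equation*}
		\sigma = \int_{0}^{\infty} \mathbf{E}[h_{-}(s) - h_{+}(s)] \, ds, \qquad a = \frac{1}{2} \sum_{\pm} \int_{0}^{\infty} \mathbf{E}[h_{\pm}(s)(2s + h_{\pm}(s))] \, ds.
	\end{equation*}

\subsection{Main Results}  There are two regimes, each with its own length scale $\delta_{N}$ and nonlinearity $H$.
	\begin{itemize}
		\item[(D)] \emph{Diffusive:} \eqref{E: decay one} holds and $\sigma \neq 0$.  Here $\delta_{N} = N^{-1/2}$ and $H(v,w) = \sigma v^{2}$.
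		\item[(S)] \emph{Subdiffusive:} \eqref{E: decay two} holds, $\sigma = 0$, and $a > 0$.  Here $\delta_{N} = N^{-1/3}$ and $H(v,w) = a |v| w$.
	\end{itemize}
The next statement combines Theorems 1 and 2 of \cite{morfe}.  The notion of solution is recalled in Section \ref{S: viscosity}.

	\begin{theorem} \label{T: main} Assume \eqref{E: class} and either \textup{(D)} or \textup{(S)}.  Fix $\theta \in \R$ and put $Q(q) = 2\theta q(1-q)$.  For each large $N$, let $\{X^{(N,n)}\}_{n \geq 0}$ solve \eqref{E: RDE} with bias $p_{N} = 1/2 + \theta/N$, and set
		\begin{equation*}
			F_{N}(x,t) = \mathbb{P}\{ \delta_{N} X^{(N,[Nt])} \leq x \}.
		\end{equation*}
	Suppose that $F_{N}(\cdot,0) \to F_{\mathrm{in}}$ almost everywhere.  Then the equation
		\begin{equation} \label{E: PDE}
			\partial_{t} F = H(\partial_{x} F, \partial_{x}^{2} F) - Q(F) \quad \text{in } \R \times (0,+\infty)
		\end{equation}
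	has a bounded discontinuous viscosity solution $F$ with initial datum $F_{\mathrm{in}}$.  For $t > 0$, this solution is unique and continuous, and $F_{N} \to F$ locally uniformly in $\R \times (0,+\infty)$. \end{theorem}

Here $F_{\mathrm{in}}$ is identified with its nondecreasing, right-continuous version.  It may have jumps, and its limits at $\pm\infty$ need not be $0$ and $1$.  For a fixed initial law, the outcome is \cite[Corollary 1]{morfe}:

	\begin{corollary} \label{C: beta} Assume \eqref{E: class} and \eqref{E: decay one}, and let $\{X^{(n)}\}$ solve \eqref{E: RDE} with $p = 1/2$ and $X^{(0)}$ real-valued.
		\begin{itemize}
			\item[(i)] $N^{-1/2} X^{(N)} \overset{d}{\to} -2 \operatorname{sgn}(\sigma) \sqrt{|\sigma|} \, \mathrm{Beta}(2,1)$, the limit being zero if $\sigma = 0$.
			\item[(ii)] In regime \textup{(S)}, $(36 a N)^{-1/3} X^{(N)} + \frac{1}{2} \overset{d}{\to} \mathrm{Beta}(2,2)$.
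			\item[(iii)] If \eqref{E: decay two} holds and $a = 0$, then $f_{\pm} \equiv 0$ almost surely and $X^{(n)} \overset{d}{=} X^{(0)}$.
		\end{itemize}
	\end{corollary}

\subsection{Idea of the Proof}  As in \cite{morfe}, the outline is that of Barles and Souganidis \cite{barles_souganidis}: The recursion is monotone and consistent, so its upper and lower limits are a sub- and a supersolution.  Most of the work in \cite{morfe} goes into two obstacles, and each is avoided here.

The first is that the recursion is defined only on CDF's, while test functions are not CDF's.  In \cite{morfe}, this is met with an abstract convergence theorem, supported by a reduction of the class of test functions, two lemmas that modify them, and a truncation of the solution.  Below, one step of the recursion is written as a quadratic form in the measure $dF$.  The formula makes sense for nondecreasing functions with any bounded range, and its monotonicity is the identity $\nu^{2} - \mu^{2} = (\nu - \mu)(\nu + \mu)$.  Consistency is proved for a class of $C^{1,1}$ functions that is large enough to treat flat and sloped contact points together.

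The second is uniqueness for discontinuous data.  In \cite{morfe}, this rests on Perron's method, the Hopf-Lax formula in regime (D), regularity estimates and the Dahlberg-Kenig theorem for the porous medium equation in regime (S), and a further argument for $\theta \neq 0$.  All of these are replaced by the observation that $H$ is homogeneous of degree two in both regimes.  Comparing the upper limit $U$ with $\lambda U(x,\lambda t)$ shows that it is Lipschitz in $t$, after which a square-root barrier shows that it is continuous in $x$.

The remaining ingredient is the standard comparison principle.  In one space dimension it has an elementary proof, which is included.

\subsection{Related Literature}  The statements above are those of \cite{morfe}; only the proof is new.  The study of such RDE's through a PDE for the CDF goes back to Addario-Berry, Beckman, and Lin \cite{abl_asym,abl_sym}.  Auffinger and Cable \cite{auffinger_cable} proved Corollary \ref{C: beta}(i) for the min-plus binary tree using explicit barriers.  Chen, Duquesne, and Shi \cite{cds} proved Corollary \ref{C: beta}(ii), also with barriers, under a slightly stronger moment condition; they allow nonsymmetric $\Phi$, which is not considered here.

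Several ideas are borrowed.  The boundary of the planar regions of Section \ref{S: regions}, and its moments, appear in \cite{cds}.  Proposition \ref{P: evolution} is a form of the evolution equation of \cite{morfe}; for the resistance model and laws with a density, it is written as a double integral by Ding, He, Liang, and Zheng \cite[Section 2.3]{dhlz}.  The scaling argument for time regularity is due to B\'enilan and Crandall \cite{benilan_crandall}, and half-relaxed limits to Barles and Perthame \cite{barles_perthame}.  The comparison principle is classical \cite{user,ggis}.  Its proof below is the usual doubling of variables, except that the Crandall-Ishii lemma is replaced by an interpolating parabola, as in Schwarz's theorem on symmetric second derivatives.  The proof of Corollary \ref{C: beta}(ii) sums one-step errors in the manner of Lax and Richtmyer \cite{lax_richtmyer}, along a time-shifted Barenblatt profile like the one used in \cite{abl_sym}.

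\subsection{Organization of the Paper}  Section \ref{S: prelim} fixes notation.  Section \ref{S: evolution} analyzes one step of the recursion, and Section \ref{S: examples} evaluates the constants for the series-parallel graph.  Theorem \ref{T: main} and Corollary \ref{C: beta} are proved in Section \ref{S: scaling}.  The comparison principle is proved in Appendix \ref{A: comparison}.

\section{Preliminaries} \label{S: prelim}

A \emph{CDF} is any nondecreasing, right-continuous function $F : \R \to [0,1]$, so mass at $\pm\infty$ is permitted.  If $G$ is bounded, nondecreasing, and right-continuous, then $dG$ is its Stieltjes measure on $\R$ and $\osc G = G(+\infty) - G(-\infty)$ is the mass of $dG$.  The norm $\|\cdot\|$ is the supremum norm.

\subsection{Viscosity Solutions} \label{S: viscosity}  An upper semicontinuous function $u$ on $\R \times [0,+\infty)$ is a \emph{subsolution} of \eqref{E: PDE} if, for every smooth $\varphi$,
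	\begin{equation*}
		\partial_{t} \varphi \leq H(\partial_{x}\varphi, \partial_{x}^{2}\varphi) - Q(u)
	\end{equation*}
at each local maximum of $u - \varphi$ with $t > 0$.  A \emph{supersolution} is lower semicontinuous and satisfies the opposite inequality at local minima.  A subsolution $u$ \emph{has datum} $F_{\mathrm{in}}$ if $u(x,0) \leq F_{\mathrm{in}}(x)$ for all $x$, and a supersolution $v$ has this datum if $v(x,0) \geq F_{\mathrm{in}}(x-)$ for all $x$.  As in \cite{morfe}, $F$ is a \emph{discontinuous viscosity solution} with initial datum $F_{\mathrm{in}}$ if its upper and lower semicontinuous envelopes $F^{*}$ and $F_{*}$ are, respectively, a sub- and a supersolution with that datum.

\subsection{Symmetry} \label{S: symmetry}  The variables $-X^{(n)}$ solve \eqref{E: RDE} with $(f_{+},f_{-},p)$ replaced by $(f_{-},f_{+},1-p)$.  This changes $(\sigma,a,\theta)$ into $(-\sigma,a,-\theta)$ and a CDF $F(x)$ into $1 - F((-x)-)$.  Correspondingly, $u(x,t) \mapsto 1 - u(-x,t)$ turns subsolutions of the reflected problem into supersolutions of the original one.  Lower bounds will always be deduced from upper bounds in this way.

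\subsection{Two Planar Regions} \label{S: regions}  The functions $f_{\pm}$ enter the proof only through the symmetric random sets
	\begin{align*}
		A_{+} &= \{ (s,s') \in [0,+\infty)^{2} \mid \min\{s,s'\} < f_{+}(|s-s'|) \}, \\
		A_{-} &= \{ (s,s') \in (0,+\infty)^{2} \mid \min\{s,s'\} \leq f_{-}(|s-s'|) \}.
	\end{align*}
Their mean areas and first moments are denoted by
	\begin{equation*}
		S_{\pm} = \mathbf{E} \iint_{A_{\pm}} ds \, ds', \qquad M_{\pm} = \mathbf{E} \iint_{A_{\pm}} (s + s') \, ds \, ds'.
	\end{equation*}

	\begin{lemma} \label{L: regions} \textup{(i)} For fixed $s'$, the section $\{s \mid (s,s') \in A_{+}\}$ has the form $[0,k)$, and that of $A_{-}$ has the form $(0,k] \cap \R$, for some $k \in [0,+\infty]$.

	\textup{(ii)} Under \eqref{E: decay one}, $S_{\pm} < +\infty$ and $\sigma = \frac{1}{2}(S_{-} - S_{+})$.  Under \eqref{E: decay two}, $M_{\pm} < +\infty$ and $a = \frac{1}{2}(M_{+} + M_{-})$. \end{lemma}

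	\begin{proof} The continuous function $s \mapsto \min\{s,s'\} - f_{\pm}(|s-s'|)$ equals $s' - (u + f_{\pm}(u))$ with $u = s'-s$ when $s \leq s'$, and equals $s' - f_{\pm}(s-s')$ when $s \geq s'$.  By \eqref{E: class} it is nondecreasing, which gives (i).

	For $0 < s' < s$ and $u = s - s'$, the conditions $s' < f_{\pm}(u)$, $s < u + f_{\pm}(u)$, $g_{\pm}(s) < u$, and $s' < h_{\pm}(s)$ are all equivalent.  The graph $\{s' = f_{\pm}(u)\}$ has zero area.  Hence, up to a null set, the half of $A_{\pm}$ below the diagonal is $\{0 < s' < h_{\pm}(s)\}$.  Therefore $S_{\pm} = 2 \int_{0}^{\infty} \mathbf{E} h_{\pm} \, ds$ and $M_{\pm} = \int_{0}^{\infty} \mathbf{E}[h_{\pm}(2s + h_{\pm})] \, ds$.  Since $h_{\pm}(s) \leq s$, (ii) follows. \end{proof}

\section{Evolution of the CDF} \label{S: evolution}

For $\delta > 0$ and any bounded, nondecreasing, right-continuous $G$, define
	\begin{align*}
		B_{\pm}G(x) &= \mathbf{E}\big[ (dG \otimes dG)\big( (x,x) \mp \delta A_{\pm} \big) \big], \\
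		\mathscr{L}G &= (1-p) B_{-}G - p B_{+}G, \\
		TG &= G + \mathscr{L}G + (1-2p) G(1-G).
	\end{align*}
These operators depend on $(\delta,p)$.  Note that $\mathscr{L}(G + c) = \mathscr{L}G$ for every constant $c$.  The three facts needed about them are stated next.

	\begin{prop} \label{P: evolution} If $\{X^{(n)}\}$ solves \eqref{E: RDE} and $F$ is the CDF of $\delta X^{(n)}$, then $TF$ is the CDF of $\delta X^{(n+1)}$. \end{prop}

	\begin{prop}[Monotonicity] \label{P: monotone} Let $F$ be a CDF and let $G \geq F$ be bounded, nondecreasing, and right-continuous.  Then $TF \leq TG$, provided
		\begin{equation} \label{E: CFL}
			\max\{p,1-p\} (1 + \osc G) + |1-2p| (1 + \|G\|) \leq 1.
		\end{equation}
	\end{prop}

Condition \eqref{E: CFL} holds if $p = 1/2$ and $\osc G \leq 1$.  It also holds if $\osc G < 1$ and $p$ is close enough to $1/2$.  In neither case must $G$ take values in $[0,1]$.

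Call $G$ a \emph{profile} if its derivative $\rho = G'$ is nonnegative, Lipschitz, and compactly supported, and $\rho^{2}$ is $C^{1}$.  Thus, $\rho$ may have corners at points where it vanishes.

	\begin{prop}[Consistency] \label{P: consistent} Let $G$ be a profile and $\rho = G'$.  Uniformly in $\R$ as $\delta \downarrow 0$,
		\begin{align*}
			B_{\pm}G &= \delta^{2} S_{\pm} \rho^{2} + o(\delta^{2}) && \text{under \eqref{E: decay one},} \\
			B_{\pm}G &= \delta^{2} S_{\pm} \rho^{2} \mp \tfrac{1}{2} \delta^{3} M_{\pm} (\rho^{2})' + o(\delta^{3}) && \text{under \eqref{E: decay two}.}
		\end{align*}
	\end{prop}

\subsection{Proof of Proposition \ref{P: evolution}}  Replacing $f_{\pm}$ by $\delta f_{\pm}(\cdot/\delta)$ dilates $A_{\pm}$ by $\delta$, so assume $\delta = 1$.  Let $X_{1},X_{2}$ be independent with CDF $F$, and write $\max$, $\min$, and $f_{\pm}$ for $\max\{X_{1},X_{2}\}$, $\min\{X_{1},X_{2}\}$, and $f_{\pm}(|X_{1} - X_{2}|)$.  The event $\{\max \leq x < \max + f_{+}\}$ is exactly $\{(X_{1},X_{2}) \in (x,x) - A_{+}\}$.  The event $\{\min - f_{-} \leq x < \min\}$ is exactly $\{(X_{1},X_{2}) \in (x,x) + A_{-}\}$.  Hence
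	\begin{equation*}
		\mathbb{P}\{\Phi(X_{1},X_{2}) \leq x\} = p \big(F^{2} - B_{+}F\big)(x) + (1-p)\big(2F - F^{2} + B_{-}F\big)(x) = TF(x). \qed
	\end{equation*}

\subsection{Proof of Proposition \ref{P: monotone}}  Put $D = G - F \geq 0$, $\mu = dF$, and $\nu = dG$.  For a symmetric Borel set $E \subseteq \R^{2}$ with sections $E_{y}$,
	\begin{equation*}
		(\nu \otimes \nu)(E) - (\mu \otimes \mu)(E) = \int (\nu - \mu)(E_{y}) \, (\nu + \mu)(dy).
	\end{equation*}
Take $E = (x,x) - \delta A_{+}$.  By Lemma \ref{L: regions}(i), $E_{y}$ is empty for $y > x$, and otherwise it is an interval $(x-k,x]$, for which $(\nu - \mu)(E_{y}) = D(x) - D(x-k) \leq D(x)$.  Likewise, if $E = (x,x) + \delta A_{-}$, then $E_{y}$ is empty for $y \leq x$, and otherwise $(\mu - \nu)(E_{y}) = D(x) - D(x+k) \leq D(x)$.  Thus,
	\begin{align*}
		\mathscr{L}F(x) - \mathscr{L}G(x) &\leq D(x) \big[ p \, (\mu + \nu)((-\infty,x]) + (1-p) (\mu + \nu)((x,+\infty)) \big] \\
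		&\leq \max\{p,1-p\} (1 + \osc G) D(x).
	\end{align*}
In addition, $|G(1-G) - F(1-F)| = |1 - F - G| D \leq (1 + \|G\|) D$.  By \eqref{E: CFL}, $TG - TF \geq 0$. \qed

\subsection{Proof of Proposition \ref{P: consistent}}  With $y = x \mp \delta s$ and $y' = x \mp \delta s'$,
	\begin{equation*}
		B_{\pm}G(x) = \delta^{2} \, \mathbf{E} \iint_{A_{\pm}} \rho(y) \rho(y') \, ds \, ds'.
	\end{equation*}
Let $\ell = \delta(s + s')$ and write $2\rho(y)\rho(y') = \rho(y)^{2} + \rho(y')^{2} - (\rho(y) - \rho(y'))^{2}$.  The last square is at most $C \ell \min\{\ell,1\}$, and $(\rho^{2})'$ is bounded and uniformly continuous.  So there is a bounded function $\omega$, depending only on $G$, such that $\omega(0+) = 0$ and
	\begin{equation*}
		|\rho(y)\rho(y') - \rho(x)^{2}| \leq \omega(\ell), \qquad |\rho(y)\rho(y') - \rho(x)^{2} \pm \tfrac{1}{2} \ell \, (\rho^{2})'(x)| \leq \ell \, \omega(\ell).
	\end{equation*}
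Integrate these bounds.  Dominated convergence applies by Lemma \ref{L: regions}(ii). \qed

\section{Examples} \label{S: examples}

The logarithm of the resistance solves \eqref{E: RDE} with $f_{\pm}(u) = \log(1 + e^{-u})$.  Up to null sets, $A_{\pm}$ is the part of the quadrant where $e^{-s} + e^{-s'} > 1$.  Its section at height $s'$ has length $\sum_{j \geq 1} e^{-js'}/j$, so $S_{\pm} = \zeta(2)$ and $M_{\pm} = 2\zeta(3)$.  Thus, $\sigma = 0$ and $a = 2\zeta(3)$, and \eqref{E: resistance} is a case of Corollary \ref{C: beta}(ii).  For the logarithm of the distance, $f_{+}$ is the same and $f_{-} = 0$, which gives $\sigma = -\zeta(2)/2$.

\section{Scaling Limit} \label{S: scaling}

In the setting of Theorem \ref{T: main}, define the half-relaxed limits on $\R \times [0,+\infty)$ by
	\begin{equation*}
		U(x,t) = \limsup_{N \to \infty, \, (y,s) \to (x,t)} F_{N}(y,s), \qquad V(x,t) = \liminf_{N \to \infty, \, (y,s) \to (x,t)} F_{N}(y,s).
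	\end{equation*}
Then $0 \leq V \leq U \leq 1$, $U$ is upper semicontinuous, $V$ is lower semicontinuous, and both are nondecreasing in $x$.  The theorem reduces to three propositions.

	\begin{prop} \label{P: subsolution} $U$ is a subsolution and $V$ is a supersolution of \eqref{E: PDE}, both with datum $F_{\mathrm{in}}$. \end{prop}

	\begin{prop}[Comparison] \label{P: comparison} Let $u$ be a bounded subsolution and $v$ a bounded supersolution of \eqref{E: PDE}, both with datum $F_{\mathrm{in}}$.  Then $u(x,t) \leq v(x + \epsilon,t)$ for all $x \in \R$, $t \geq 0$, and $\epsilon > 0$. \end{prop}

	\begin{prop} \label{P: continuity} $U = V$ in $\R \times (0,+\infty)$. \end{prop}

\subsection{Proof of Theorem \ref{T: main}}  By Proposition \ref{P: continuity} and the definition of $U$ and $V$, the function $U$ is continuous for $t > 0$ and $F_{N} \to U$ locally uniformly there.  Let $F = U$ for $t > 0$ and $F(\cdot,0) = F_{\mathrm{in}}$.  By Proposition \ref{P: subsolution}, $F$ is a discontinuous viscosity solution.  If $W$ is another bounded one, then Proposition \ref{P: comparison} gives
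	\begin{equation*}
		U(x - \epsilon,t) \leq W_{*}(x,t) \leq W^{*}(x,t) \leq V(x + \epsilon,t).
	\end{equation*}
Letting $\epsilon \downarrow 0$ shows that $W = F$ for $t > 0$. \qed

\subsection{Proof of Proposition \ref{P: subsolution}} \label{S: subsolution}  By symmetry, it is enough to consider $U$.  Let $T_{N}$ and $\mathscr{L}_{N}$ be the operators of Section \ref{S: evolution} with $(\delta,p) = (\delta_{N},p_{N})$, so that $F_{N}(\cdot,t + 1/N) = T_{N}F_{N}(\cdot,t)$.

\medskip

\noindent\textit{Step 1: A One-Step Bound.}  For a profile $G$ with derivative $\rho$, let $\mathcal{H}G = \sigma \rho^{2}$ in regime (D) and $\mathcal{H}G = \frac{a}{2} (\rho^{2})'$ in regime (S).  This is a bounded continuous function.  Since $(1-p_{N})S_{-} - p_{N}S_{+} = \sigma + O(1/N)$, Proposition \ref{P: consistent} shows that $N \mathscr{L}_{N}G \to \mathcal{H}G$ uniformly.

Suppose that $\osc G < 1$.  For large $N$, \eqref{E: CFL} then holds for all the functions $G + c$ with $|c| \leq 2$.  Thus, there are numbers $\epsilon_{N} \to 0$ such that, for all large $N$, all $|c| \leq 2$, and all CDF's $F$,
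	\begin{equation} \label{E: one step}
		F \leq G + c \quad \Longrightarrow \quad T_{N}F \leq G + c + N^{-1} \big( \mathcal{H}G - Q(G + c) + \epsilon_{N} \big).
	\end{equation}

\medskip

\noindent\textit{Step 2: The Initial Datum.}  Suppose that $F_{\mathrm{in}}(x_{0}) < c_{0} < 1$.  By right-continuity, there is an $x_{1} > x_{0}$ with $\lim_{N} F_{N}(x_{1},0) < c_{0}$.  Let $G$ be a smooth profile equal to $c_{0}$ on $(-\infty,x_{0}]$ and to $1$ on $[x_{1},+\infty)$.  Then $\osc G < 1$, and $F_{N}(\cdot,0) \leq G$ for large $N$.  Iterating \eqref{E: one step} with $C = 1 + \|\mathcal{H}G\| + \max_{[0,3]}|Q|$ gives $F_{N}(\cdot,t) \leq G + Ct$ for $t \leq 2/C$.  Hence $U(x_{0},0) \leq c_{0}$, and it follows that $U(\cdot,0) \leq F_{\mathrm{in}}$.

\medskip

\noindent\textit{Step 3: From a Test Function to a Profile.}  Let $U - \varphi$ have a local maximum at $(x_{0},t_{0})$, where $t_{0} > 0$.  Translate so that $x_{0} = 0$ and $\varphi(0,t_{0}) = U(0,t_{0}) =: u_{0}$.  If $u_{0} = 0$, then $\varphi$ has a local minimum at this point, so its gradient vanishes and the subsolution inequality reads $0 \leq 0$.  Assume therefore that $u_{0} > 0$.

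Let $\tau = \partial_{t}\varphi(0,t_{0})$ and $v = \partial_{x}\varphi(0,t_{0})$, and fix any $w > \partial_{x}^{2}\varphi(0,t_{0})$.  It suffices to prove that
	\begin{equation} \label{E: goal}
		\tau \leq H(v,w) - Q(u_{0}).
	\end{equation}
Since $U$ is nondecreasing in $x$, $\varphi(x,t_{0}) \geq u_{0}$ for small $x > 0$.  So either $v > 0$, or else $v = 0$ and $w > 0$.  Let $I = [-r,r]$ in the first case and $I = [0,r]$ in the second, let $J = [t_{0}-r,t_{0}+r]$, and put
	\begin{equation*}
		q(x) = \int_{0}^{x} (v + wy)_{+} \, dy, \qquad \chi(t) = u_{0} + \tau (t - t_{0}) + K (t - t_{0})^{2}.
	\end{equation*}
Choose $K$ large and then $r$ small, so that $q(x) = vx + \frac{1}{2}wx^{2}$ on $I$, $|q| \leq u_{0}/4$ on $I$, $|\chi - u_{0}| \leq u_{0}/4$ on $J$, and, by Taylor's theorem,
	\begin{equation} \label{E: strict}
		U(x,t) < q(x) + \chi(t) \quad \text{for } (x,t) \in (I \times J) \setminus \{(0,t_{0})\}.
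	\end{equation}

Define $G$ by $G(0) = 0$ and $G' = \eta q' + \psi$.  Here $\eta : \R \to [0,1]$ is smooth, supported in $(-r,r)$, and equal to one on $[-r/2,r/2]$.  The function $\psi \geq 0$ is smooth and supported in $(r/4,r/2)$, and its integral is chosen so that $G(+\infty) = 1 - u_{0}/2$.  This integral is at least $1 - 3u_{0}/4 \geq u_{0}/4$, and hence $G \geq q$ on $I$.  Moreover, $G$ is constant on each side of $I$ and $\osc G \leq 1 - u_{0}/4$.  Finally, $G'$ is smooth except possibly at $0$, near which it equals $(v + wx)_{+}$.  Thus, $G$ is a profile and $\mathcal{H}G(0) = H(v,w)$.

\medskip

\noindent\textit{Step 4: The Subsolution Inequality.}  Let $m_{N}$ be the maximum of $F_{N}(x,t) - G(x) - \chi(t)$ over $x \in I$ and $t \in J \cap N^{-1}\mathbb{Z}$.  It is attained at some $(x_{N},t_{N})$, because CDF's are upper semicontinuous.  Pass to a subsequence along which $F_{N}(y_{N},s_{N}) \to u_{0}$ for some $(y_{N},s_{N}) \to (0,t_{0})$ with $s_{N} \in N^{-1}\mathbb{Z}$.  Replacing $y_{N}$ by $\max\{y_{N},0\} \in I$ does not decrease $F_{N}$, so $\liminf m_{N} \geq 0$.  By \eqref{E: strict} and the definition of $U$, this forces $(x_{N},t_{N}) \to (0,t_{0})$ and $m_{N} \to 0$.

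Put $c_{N} = \chi(t_{N} - 1/N) + m_{N}$, so that $c_{N} \to u_{0}$.  For large $N$,
	\begin{equation*}
		F_{N}(\cdot,t_{N} - 1/N) \leq G + c_{N} \quad \text{on all of } \R.
	\end{equation*}
Indeed, this holds on $I$ by the definition of $m_{N}$.  It holds to the left of $I$ because $F_{N}$ is nondecreasing and $G$ is constant there.  It holds to the right of $I$ because $G + c_{N} > 1$ there.  Now \eqref{E: one step}, evaluated at $x_{N}$, gives
	\begin{equation*}
		N \big( \chi(t_{N}) - \chi(t_{N} - 1/N) \big) \leq \mathcal{H}G(x_{N}) - Q(G(x_{N}) + c_{N}) + \epsilon_{N}.
	\end{equation*}
In the limit, this is \eqref{E: goal}. \qed

\subsection{Proof of Proposition \ref{P: continuity}}  By Propositions \ref{P: subsolution} and \ref{P: comparison}, $U(x - \epsilon,t) \leq V(x,t) \leq U(x,t)$.  It is therefore enough to show that $U(\cdot,t_{0})$ is continuous for each $t_{0} > 0$.  In regime (D), symmetry allows the assumption $\sigma < 0$.

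\medskip

\noindent\textit{Step 1: Regularity in Time.}  For $\lambda \in [1/2,2]$, let $U_{\lambda}(x,t) = \lambda U(x,\lambda t) \in [0,2]$.  Since $H$ is positively homogeneous of degree two and $\lambda^{2} Q(z/\lambda) = Q(z) + 2\theta(\lambda - 1)z$,
	\begin{equation*}
		\partial_{t}U_{\lambda} \leq H(\partial_{x}U_{\lambda},\partial_{x}^{2}U_{\lambda}) - Q(U_{\lambda}) + 4|\theta||\lambda - 1|
	\end{equation*}
in the viscosity sense.  It follows that
	\begin{equation*}
		u = \big( U_{\lambda} - |\lambda - 1| e^{10|\theta|t} \big)_{+}
	\end{equation*}
is a subsolution of \eqref{E: PDE}.  Indeed, where $u > 0$, this is because $|Q'| \leq 6|\theta|$ on $[0,2]$.  Where $u = 0$, test functions have zero gradient and the inequality reads $0 \leq 0$.

Since $U \leq 1$, $u(\cdot,0) \leq U(\cdot,0) \leq F_{\mathrm{in}}$.  Proposition \ref{P: comparison} now yields $u(x,t) \leq V(x + \epsilon,t) \leq U(x + \epsilon,t)$, and so $u \leq U$ by upper semicontinuity.  Consequently,
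	\begin{equation*}
		U(x,\lambda t) - U(x,t) \leq |\lambda - 1| \big(1 + e^{10|\theta|t}\big).
	\end{equation*}
Thus, with $J = [2t_{0}/3,4t_{0}/3]$, there is a constant $C$ such that
	\begin{equation} \label{E: lipschitz}
		|U(x,s) - U(x,t)| \leq C|s - t| \quad \text{for all } x \in \R \text{ and } s,t \in J.
	\end{equation}

\medskip

\noindent\textit{Step 2: Regularity in Space.}  Let $b(z) = \Lambda\sqrt{z}$.  Then $H(b',b'')$ equals $-|\sigma|\Lambda^{2}/(4z)$ in regime (D) and $-a\Lambda^{2}/(8z^{2})$ in regime (S).  Fix $\Lambda \geq 2$ so large that $H(b',b'') < -C - |\theta|$ on $(0,1]$.  Given $y \in \R$ and a large $k$, maximize
	\begin{equation*}
		\Psi(x,t) = U(x,t) - U(y,t_{0}) - b(x - y) - k(t - t_{0})^{2}
	\end{equation*}
over $[y,y+1] \times J$.  The maximum is nonnegative, whereas $\Psi < 0$ if $x = y+1$ or $t \in \partial J$.  At an interior maximum, \eqref{E: lipschitz} would give $2k|t - t_{0}| \leq C$, while the subsolution inequality would give
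	\begin{equation*}
		2k(t - t_{0}) \leq H(b',b'') - Q(U) < -C.
	\end{equation*}
So the maximum is attained on $\{x = y\}$, where $\Psi \leq C|t - t_{0}| - k(t - t_{0})^{2} \leq C^{2}/(4k)$.  Sending $k \to \infty$ leaves
	\begin{equation*}
		0 \leq U(x,t_{0}) - U(y,t_{0}) \leq \Lambda \sqrt{x - y} \quad \text{for } y \leq x \leq y + 1. \qed
	\end{equation*}

\subsection{Proof of Corollary \ref{C: beta}}  Here $\theta = 0$ and $F_{\mathrm{in}} = \mathbf{1}_{[0,+\infty)}$.

\medskip

\noindent\textit{Case (i).}  Suppose that $\sigma < 0$; the case $\sigma > 0$ is symmetric.  The $C^{1}$ function $W = x_{+}^{2}/(4|\sigma|t)$ solves $\partial_{t}W = \sigma(\partial_{x}W)^{2}$.  Put $F = \min\{W,1\}$ for $t > 0$ and $F(\cdot,0) = F_{\mathrm{in}}$.  At a point where $W = 1$, no smooth function touches $F$ from below.  One that touches from above has gradient $\lambda \nabla W$ with $\lambda \in [0,1]$, and so $\partial_{t}\varphi - \sigma(\partial_{x}\varphi)^{2} = \sigma\lambda(1-\lambda)(\partial_{x}W)^{2} \leq 0$.  Elsewhere the equation holds classically, and $F$ attains its datum continuously away from $x = 0$.  Thus, $F$ is the solution in Theorem \ref{T: main}, and $F(\cdot,1)$ is the CDF of $2\sqrt{|\sigma|}\,\mathrm{Beta}(2,1)$.

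If $\sigma = 0$, then \eqref{E: one step} holds with $\delta_{N} = N^{-1/2}$ and $\mathcal{H}G = Q = 0$.  With $G$ as in Step 2 of Section \ref{S: subsolution}, iteration gives $F_{N}(x_{0},1) \leq c_{0} + \epsilon_{N}$ for any fixed $x_{0} < 0$ and $c_{0} \in (0,1)$.  Hence $F_{N}(x_{0},1) \to 0$, and symmetry completes the proof.

\medskip

\noindent\textit{Case (ii).}  This argument uses only Section \ref{S: evolution}.  Let $P$ be the CDF of $\mathrm{Beta}(2,2) - \frac{1}{2}$, so that $P'(y) = 6(\frac{1}{4} - y^{2})_{+}$.  It is a profile, and $\frac{1}{2}((P')^{2})' = -12yP'$.  Take $\delta = 1$, and put $\ell_{j} = (36aj)^{1/3}$ and $G_{j}(x) = P(x/\ell_{j})$.  Applying $T$ to $G_{j}$ amounts to applying it to $P$ with $\delta = 1/\ell_{j}$.  By Proposition \ref{P: consistent} and Taylor's theorem, respectively, both $TG_{j}(\ell_{j}y)$ and $G_{j+1}(\ell_{j}y)$ equal
	\begin{equation*}
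		P(y) - \frac{yP'(y)}{3j} + o(1/j) \quad \text{uniformly in } y.
	\end{equation*}
Thus, $e_{j} := \|TG_{j} - G_{j+1}\| = o(1/j)$.

Let $F^{(n)}$ be the CDF of $X^{(n)}$.  Fix $\epsilon > 0$ and put $k = \lceil \epsilon N \rceil$.  Since $G_{k}(x + \ell_{k}) = 1$ for $x \geq -\ell_{k}/2$, the bound $F^{(0)} \leq G_{k}(\cdot + \ell_{k}) + F^{(0)}(-\ell_{k}/2)$ holds everywhere.  When $p = 1/2$, $T$ commutes with translations and with the addition of constants.  By Proposition \ref{P: monotone} and induction,
	\begin{equation*}
		F^{(N)} \leq G_{k+N}(\cdot + \ell_{k}) + F^{(0)}(-\ell_{k}/2) + \sum_{j=k}^{k+N-1} e_{j}.
	\end{equation*}
The last two terms vanish as $N \to \infty$, so
	\begin{equation*}
		\limsup_{N \to \infty} F^{(N)}(\ell_{N}y) \leq P\left( \frac{y + \epsilon^{1/3}}{(1 + \epsilon)^{1/3}} \right).
	\end{equation*}
Let $\epsilon \downarrow 0$.  The matching lower bound follows by symmetry.

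\medskip

\noindent\textit{Case (iii).}  If $a = 0$, then $A_{\pm}$ has zero area almost surely.  This forces $f_{\pm}(0) = 0$, and hence $f_{\pm} \equiv 0$.  The sets $A_{\pm}$ are then empty and $T$ is the identity. \qed

\appendix

\section{The Comparison Principle} \label{A: comparison}

This appendix proves Proposition \ref{P: comparison}.  Replace $v$ by $v(\cdot + \epsilon,\cdot)$.  Then
	\begin{equation} \label{E: initial order}
		u(x,0) \leq v(y,0) \quad \text{whenever } |x - y| < \epsilon,
	\end{equation}
and the claim becomes $u \leq v$.

\medskip

\noindent\textit{Step 1: Doubling the Variables.}  Let $|u|,|v| \leq L$.  After changing $Q$ outside $[-L,L]$, assume that it is Lipschitz with constant $K - 1$.  The functions $\tilde{u} = e^{-Kt}u$ and $\tilde{v} = e^{-Kt}v$ are a sub- and a supersolution of $\partial_{t}F = \mathcal{E}(t,F,\partial_{x}F,\partial_{x}^{2}F)$, where
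	\begin{equation*}
		\mathcal{E}(t,z,\xi,w) = e^{Kt}H(\xi,w) - e^{-Kt}Q(e^{Kt}z) - Kz.
	\end{equation*}
Note that $\mathcal{E}$ is continuous and $\mathcal{E} + z$ is nonincreasing in $z$.

Suppose that $\tilde{u} - \tilde{v} = 2m > 0$ at some point $(x_{*},t_{*})$.  Fix $\kappa = 2L/\epsilon^{2}$.  For $\beta \in (0,1)$ with $\beta x_{*}^{2} \leq m$ and for $\alpha \geq 3\kappa$, consider
	\begin{equation*}
		\tilde{u}(x,t) - \tilde{v}(y,s) - \kappa(x-y)^{2} - \alpha(t-s)^{2} - \beta x^{2}.
	\end{equation*}
Its supremum is at least $m$.  Wherever it is at least $m$, each of the three penalties is less than $2L$, and $L(e^{-Kt} + e^{-Ks}) \geq m$.  Hence the supremum is attained at a point $(\bar{x},\bar{y},\bar{t},\bar{s})$, and $\bar{t},\bar{s}$ are bounded independently of $\alpha$ and $\beta$.  As $\alpha \to \infty$ with $\beta$ fixed, every limit point has the form $(x,y,t,t)$ with $\tilde{u}(x,t) - \tilde{v}(y,t) \geq m + \kappa(x-y)^{2}$.  This implies $|x - y| < \epsilon$, and then $t > 0$ by \eqref{E: initial order}.  So $\bar{t},\bar{s} > 0$ once $\alpha$ is large.

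\medskip

\noindent\textit{Step 2: A Common Parabola.}  Write $\bar{u} = \tilde{u}(\bar{x},\bar{t})$, $\bar{v} = \tilde{v}(\bar{y},\bar{s})$, $\tau = 2\alpha(\bar{t} - \bar{s})$, and $\xi = 2\kappa(\bar{x} - \bar{y})$.  For $0 < r < \min\{\bar{t},\bar{s}\}$ and $|z|,|h| \leq r$, set
	\begin{align*}
		P_{1}(z,h) &= \tilde{u}(\bar{x}+z,\bar{t}+h) - \bar{u} - (\xi + 2\beta\bar{x})z - \beta z^{2} - \tau h - 2\alpha h^{2}, \\
		P_{2}(z,h) &= \tilde{v}(\bar{y}+z,\bar{s}+h) - \bar{v} - \xi z - \tau h + 2\alpha h^{2}.
	\end{align*}
The maximality of $(\bar{x},\bar{y},\bar{t},\bar{s})$ says that $P_{1}(z,h) - P_{2}(z',h') \leq \kappa(z - z')^{2} - \alpha(h + h')^{2}$.  In particular,
	\begin{equation} \label{E: sandwich}
		P_{1}(z,h) \leq P_{2}(z,h'), \qquad P_{1} \leq \kappa z^{2} - \alpha h^{2}, \qquad P_{2} \geq -\kappa z^{2} + \alpha h^{2}.
	\end{equation}
Thus, $c(z) = \max\{\sup_{h} P_{1}(z,h), -\kappa z^{2}\}$ satisfies $P_{1} \leq c \leq P_{2}$ and $|c(z)| \leq \kappa z^{2}$.  Let $\pi(z) = b_{r}z + \frac{1}{2}w_{r}z^{2}$ agree with $c$ at $z = \pm r$.  Then $|b_{r}| \leq \kappa r$, $|w_{r}| \leq 2\kappa$, and $|\pi| \leq 2\kappa r^{2}$ on $[-r,r]$.

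The inequalities $P_{1} \leq \pi \leq P_{2}$ hold on the boundary of the square $[-r,r]^{2}$: on $\{|z| = r\}$ by the choice of $\pi$, and on $\{|h| = r\}$ by \eqref{E: sandwich} and $\alpha \geq 3\kappa$.  All three functions vanish at the center.  Therefore, $P_{1} - \pi$ has a nonnegative maximum at an interior point, and $P_{2} - \pi$ has a nonpositive minimum at an interior point.  At these respective points, $|P_{1}|$ and $|P_{2}|$ are at most $2\kappa r^{2}$, so the values of $\tilde{u}$ and $\tilde{v}$ there tend to $\bar{u}$ and $\bar{v}$ as $r \downarrow 0$.  Write the viscosity inequalities at the two points, and let $r \downarrow 0$ along a sequence for which $w_{r} \to w$.  The result is
	\begin{equation*}
		\mathcal{E}(\bar{s},\bar{v},\xi,w) \leq \tau \leq \mathcal{E}(\bar{t},\bar{u},\xi + 2\beta\bar{x},w + 2\beta), \qquad |w| \leq 2\kappa.
	\end{equation*}

\medskip

\noindent\textit{Step 3: Conclusion.}  Since $\bar{u} \geq \bar{v} + m$ and $\mathcal{E} + z$ is nonincreasing in $z$,
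	\begin{equation*}
		m \leq \mathcal{E}(\bar{t},\bar{v},\xi + 2\beta\bar{x},w + 2\beta) - \mathcal{E}(\bar{s},\bar{v},\xi,w).
	\end{equation*}
All the arguments lie in a compact set independent of $\alpha$ and $\beta$, while $|\beta\bar{x}| \leq \sqrt{2L\beta}$ and $|\bar{t} - \bar{s}| \leq \sqrt{2L/\alpha}$.  Taking $\beta$ small and then $\alpha$ large contradicts the uniform continuity of $\mathcal{E}$ on that set. \qed

\end{document}
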